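\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A sum rule for eigenvalue spacings]{A Sum Rule for the Eigenvalue Spacings of a Half-Line Schr\"odinger Operator and the Threshold for Clock Behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger operators, eigenvalues in a box, sum rules, log gas}

\begin{abstract}
We determine which local eigenvalue statistics a decaying potential $q$ can produce. The main tool is a sum rule for the eigenvalues of a perturbed periodic Schr\"odinger operator in a box of size $L$. It equates their logarithmic energy, plus an entropy of the norming constants, to a quadratic form in $\sqrt x\,q(x)$, and it assumes nothing about the spectral measure. We deduce that if $c(L)=\frac1L\int_0^Lxq(x)^2dx\to0$, then all but $o(L)$ eigenvalues in a bounded interval are clock spaced and the reproducing kernel converges in measure to the sine kernel. For perturbations of the free operator, we show that the least limiting value of $c(L)$ at which a family of stationary gap laws $P_k$ can appear at the energies $k^2$ is exactly
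$$\frac8\pi\int_0^\infty k^2\,W(P_k)\,dk,$$
where $W$ is the energy of the one-dimensional log gas. Every family of gap laws appears, along a sequence of boxes, for some potential that lies in $L^r$ for all $r>2$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we relate the fine spacing of the eigenvalues of a Schr\"odinger operator in a box directly to the size of its potential. Let
\begin{equation}
H=-\frac{d^2}{dx^2}+p(x)+q(x)
\end{equation}
on $L^2[0,\infty)$ with the Dirichlet boundary condition. Here $p$ is real and continuous with period $T$, and $q$ is real and bounded. Let $u(\xi,x)$ solve the eigenvalue equation at energy $\xi$ with $u(\xi,0)=0$, $u'(\xi,0)=1$, and let
$$S_L(\xi,\xi')=\int_0^Lu(\xi,x)u(\xi',x)\,dx$$
be the reproducing kernel. We write $\rho(\xi)d\xi$ for the density of states of the periodic operator, and $\xi_1<\xi_2<\cdots$ for the Dirichlet eigenvalues on $[0,L]$.

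Extending Lubinsky's theorem for orthogonal polynomials \cite{Lub}, Maltsev \cite{Mal} proved that
\begin{equation}\label{sine}
\frac{S_L(\xi+a/L,\xi+b/L)}{S_L(\xi,\xi)}\to\frac{\sin(\pi\rho(\xi)(a-b))}{\pi\rho(\xi)(a-b)}
\end{equation}
for perturbations of zero average that preserve the essential spectrum, on intervals where the spectral measure is absolutely continuous with a continuous positive density. The eigenvalues then have clock behavior: $L\rho(\xi_n)(\xi_{n+1}-\xi_n)\to1$. The hypothesis on the measure has since been weakened to its natural limit. After the ergodic case \cite{ALS}, Eichinger, Luki\'c and Simanek \cite{ELS} obtained the sine kernel, on the scale $S_L(\xi,\xi)$, almost everywhere on the absolutely continuous spectrum of any operator. Eichinger, Luki\'c and Woracek \cite{ELW} found necessary and sufficient conditions on the measure at a point.

Less is known in terms of the potential. For Jacobi matrices, perturbations that are summable or of bounded variation give clock behavior \cite{LS}. Square integrable perturbations are covered by \cite{ELS}, since they preserve the absolutely continuous spectrum \cite{DK,Kil}. Beyond $L^2$ the spectrum may be singular. There one has the very sparse examples of Breuer and Breuer--Weissman \cite{Bre,BW}, and the upper bounds on gaps of Luki\'c and Simanek \cite{LuS}. A full picture exists for \emph{random} coefficients of size $x^{-\alpha}$. By Killip--Stoiciu \cite{KSt}, Kritchevski--Valk\'o--Vir\'ag \cite{KVV} and Kotani--Nakano \cite{KN,KN2}, the statistics are clock for $\alpha>1/2$, those of a $\beta$-ensemble for $\alpha=1/2$, and Poisson for $\alpha<1/2$. We show that this threshold, and the appearance of the log gas at it, have a deterministic explanation.

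Our standing assumption is
\begin{equation}\label{H}
q(x)\to0\quad\text{as }x\to\infty,\qquad\int_0^Lq^2\,dx=O(L^\gamma)\quad\text{for some }\gamma<1.
\end{equation}
The second condition holds whenever $q\in L^r$ for some $r<\infty$. We measure the size of $q$ by its \textbf{cost}
\begin{equation}
c(L)=\frac1L\int_0^Lx\,q(x)^2dx,
\end{equation}
which is bounded if $q=O(x^{-1/2})$ and tends to $0$ if $q=o(x^{-1/2})$ or $q\in L^2$.

Let $k(\xi)=\pi\int_{-\infty}^\xi\rho$ be the quasimomentum, so that $k=\sqrt\xi$ if $p=0$ and $\xi\ge0$. Put
$$k_n=k(\xi_n),\qquad g_n=\frac L\pi(k_{n+1}-k_n),\qquad g^{(n)}=(g_{n+j})_{j\in\Z},$$
with $g_n=1$ for $n\le0$.

\begin{definition}
A \textbf{gap law} is a shift invariant probability measure on the sequences $g\in[0,\infty)^{\Z}$ with $\E g_0\le1$. A \textbf{profile} is a measurable family $(P_k)_{k>0}$ of gap laws. We say that $q$ has this profile along $L_j\to\infty$ if, along that sequence,
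\begin{equation}\label{profile}
\frac\pi L\sum_n\chi(k_n)\Phi(g^{(n)})\to\int\chi(k)\Big(\int\Phi\,dP_k\Big)dk
\end{equation}
for all $\chi\in C_c(0,\infty)$ and all bounded continuous $\Phi$.
\end{definition}

Every sequence of boxes has a subsequence along which $q$ has a profile (Lemma \ref{compact}). The \textbf{clock} is the gap law with all gaps equal to $1$.

\begin{definition}
Let $\varphi(t)=t-1-\log t\ge0$, with $\varphi(0)=\infty$. The \textbf{energy} of a gap law $P$ is
\begin{equation}\label{W}
W(P)=2\sum_{l=1}^\infty\E\,\varphi\Big(\frac{g_1+\dots+g_l}l\Big)\in[0,\infty].
\end{equation}
\end{definition}

The energy is affine and lower semicontinuous, and it vanishes only at the clock. On periodic configurations it is the renormalized energy of the log gas of Sandier--Serfaty \cite{SS} and Borodin--Serfaty \cite{BS}, suitably normalized; see (\ref{disc}). The expansion of that energy in distances to $l$th neighbors is used in \cite{SS} and by Lebl\'e \cite{Leb}.

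Our main result is the following.

\begin{theorem}\label{main}
Let $p=0$ and let $(P_k)$ be a profile.
\begin{enumerate}
\item If $q$ satisfies (\ref{H}) and has this profile along $L_j$, then
\begin{equation}\label{mainineq}
\liminf_{j\to\infty}c(L_j)\ge\frac8\pi\int_0^\infty k^2\,W(P_k)\,dk.
\end{equation}
\item Let $\omega(L)\to\infty$ arbitrarily slowly. There are a smooth potential $q$ and a sequence $L_j\to\infty$ such that $q$ has this profile along $L_j$, and $c(L_j)$ converges in $[0,\infty]$ to the right side of (\ref{mainineq}). Moreover $q(x)\to0$, $q\in L^r$ for every $r>2$, and $\int_0^Lq^2\le\omega(L)$ for all large $L$.
\end{enumerate}
\end{theorem}

This classifies the limits in all three regimes. If the cost tends to zero, only the clock occurs. With bounded cost along the sequence of boxes, exactly the profiles with $\int k^2W(P_k)dk<\infty$ occur. If the cost may grow, however slowly, every profile occurs.

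We prove part (2) only for $p=0$. The lower bound extends to all periodic backgrounds. Call a compact interval $J\subset(0,\infty)$ \textbf{admissible} if it avoids $\frac\pi T\Z$, or if $p=0$.

\begin{theorem}\label{periodic}
For every admissible $J$ there is a constant $C=C(p,J)$ such that, if $q$ satisfies (\ref{H}) and has profile $(P_k)$ along $L_j$, then
$$\int_JW(P_k)\,dk\le C\liminf_{j\to\infty}c(L_j).$$
\end{theorem}

In particular, \emph{every} perturbation $q=O(x^{-1/2})$ has level repulsion, in the sense that $P_k(g_0<\epsilon)\le W(P_k)/(2\varphi(\epsilon))\to0$ as $\epsilon\to0$ for a.e.\ $k$. Such a perturbation cannot have Poisson statistics on any set of $k$ of positive measure (Section \ref{examples}). Below the threshold we obtain the conclusions of \cite{Mal}, averaged over the energy, with no hypothesis on the spectral measure.

\begin{corollary}\label{clock}
Suppose $q(x)\to0$ and $c(L)\to0$, for example $q=o(x^{-1/2})$. Let $I$ be a compact interval in the interior of a band.
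\begin{enumerate}
\item For every $\epsilon>0$, all but $o(L)$ of the eigenvalues $\xi_n\in I$ satisfy $|L\rho(\xi_n)(\xi_{n+1}-\xi_n)-1|<\epsilon$.
\item The limit (\ref{sine}) holds in Lebesgue measure for $\xi\in I$, with the error measured in the supremum norm over any bounded set of $a,b$.
\end{enumerate}
\end{corollary}

The random potentials of \cite{KN} show that $o(x^{-1/2})$ cannot be replaced by $O(x^{-1/2})$.

The proofs are motivated by a classical identity for polynomials on the unit circle. If a probability measure has $N$ atoms $z_i$, with weights $\mu_i$ and Verblunsky coefficients $\alpha_j$, then its Toeplitz determinant of order $N$ can be computed in two ways (see \cite{Sim}):
$$\prod_{i<j}|z_i-z_j|^2\prod_i\mu_i=\prod_{j=0}^{N-2}(1-|\alpha_j|^2)^{N-1-j}.$$
Equivalently,
\begin{equation}\label{circle}
-\log\Big(N^{-N}\prod_{i<j}|z_i-z_j|^2\Big)+\sum_i\varphi(N\mu_i)=\sum_{j=0}^{N-2}(N-1-j)\log\frac1{1-|\alpha_j|^2}.
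\end{equation}
This identity underlies the connection with $\beta$-ensembles in \cite{KSt}. We prove a version of it for Schr\"odinger operators that is local in the energy. Like the sum rules of Killip and Simon \cite{KS}, it has only nonnegative terms.

For $k$ in an admissible interval, let $\xi(k)$ be the corresponding energy. Let $f(x,k)=e^{ikx}w(x,k)$ be the Floquet solution, with $w$ periodic, $\Im(\bar ff')=1$ and $f(0,k)>0$. If $p=0$, then $f=e^{ikx}/\sqrt k$. Define the unfolded eigenvalues, the norming constants, and the transform of the potential by
\begin{gather*}
x_n=\frac1\pi\Big(Lk_n-\frac12\int_0^Lq(x)|f(x,k_n)|^2dx\Big),\qquad
\tau_n=\frac{L\,|f(L,k_n)|^2\,u'(\xi_n,L)^2}{\partial_k\xi(k_n)\,S_L(\xi_n,\xi_n)},\\
Q_L(k)=\int_0^L\sqrt x\,q(x)f(x,k)^2dx.
\end{gather*}

\begin{theorem}\label{sumrule}
Let $q$ satisfy (\ref{H}), let $J$ be admissible, and let $\chi\ge0$ be smooth and supported in the interior of $J$. As $L\to\infty$ along any sequence on which $c(L)$ is bounded,
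\begin{equation}\label{rule}
\sum_n\chi(k_n)\Bigg[\sum_{\substack{m\ne n\\k_m\in J}}\varphi\Big(\frac{x_m-x_n}{m-n}\Big)+\varphi(\tau_n)\Bigg]=\frac1{4\pi}\int\chi|Q_L|^2dk+o(L).
\end{equation}
\end{theorem}

Both sides of (\ref{rule}) are compared with the Dirichlet integral of the logarithm of the Jost function. Section \ref{potential} contains the basic bounds on this function. In Section \ref{dirichlet} we compute the integral by differentiating in the size of the box. The result is a local, asymptotic analogue of the formula of Golinskii and Ibragimov \cite{GI} from the strong Szeg\H o theorem. In Section \ref{sum} we express the same integral through the eigenvalues, and in Section \ref{kernel} we deduce the lower bounds and Corollary \ref{clock}.

For the converse, we approximate gap laws by periodic ones in Section \ref{patterns}. In Section \ref{construction} we use inverse scattering to turn each Verblunsky coefficient of a periodic pattern into a bump of the potential. Section \ref{examples} contains examples.

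\section{Solutions for a Perturbed Periodic Potential}\label{potential}

Fix an admissible $J$. By Floquet theory there is an open rectangle $\Omega\supset J$, symmetric about $\R$, on which $\xi(k)$ is analytic, and on which $f$ and $\bar f$ continue analytically to solutions $f_\pm=e^{\pm ikx}w_\pm(x,k)$. The functions $w_\pm$ are periodic in $x$, and
$$f_-f_+'-f_-'f_+=2i,\qquad f_+(0,k)=f_-(0,k).$$
We write $y=\Im k$ and $\Omega_+=\Omega\cap\{y>0\}$. For real $k$, the functions $m_\pm=f_\pm'/f_\pm$ have $\Im m_\pm=\pm|f|^{-2}$. So, if $\Omega$ is thin, then $w_\pm$, $1/w_\pm$ and $m_\pm$ are bounded on $\R\times\Omega$, $\pm\Im m_\pm$ is bounded below by a positive constant, and $\Im\xi>0$ on $\Omega_+$. We will shrink $\Omega$ finitely many times without comment, always keeping $J$ inside.

In Sections \ref{potential}--\ref{sum}, $L\to\infty$ along a sequence on which $c(L)$ is bounded, and constants do not depend on $L$. We write $O(L^{a-})$ for a quantity that is $O(L^{a-\epsilon})$ for some $\epsilon>0$. Put
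$$\sigma=1+\int_0^Lq^2,\qquad\mu=1+\int_0^L|q|.$$
Splitting the first integral at $L^{1/(1+\gamma)}$ and applying Cauchy--Schwarz to the second, we get
\begin{equation}\label{sizes}
\sigma=O(L^{1/2-}),\qquad\mu=O\big((L\log L)^{1/2}\big).
\end{equation}
Thus $\mu$ times any quantity that is $O(L^{1/2-})$ is $o(L)$.

We use Pr\"ufer variables relative to the Floquet solutions, as in \cite{KRS}. In Sections \ref{potential}--\ref{kernel} we divide $u$ by $f_+(0,k)$, which affects neither $\tau_n$ nor the limit (\ref{sine}). Let
$$A=f_-u'-f_-'u,\qquad B=f_+u'-f_+'u,\qquad\zeta=e^{2ikx}A/B.$$
Then $A=B=1$ at $x=0$, $A(x,k)=\overline{B(x,\bar k)}$, and
\begin{equation}\label{uAB}
u=\frac{Af_+-Bf_-}{2i},\qquad u'=\frac{Af_+'-Bf_-'}{2i}.
\end{equation}
From $A'=qf_-u$ and $B'=qf_+u$ we obtain
\begin{equation}\label{riccati}
\frac{B'}B=\frac q{2i}(w_+^2\zeta-w_+w_-),\qquad\zeta'=2ik\zeta+\frac{iq}2(w_+\zeta-w_-)^2.
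\end{equation}
Define
$$F(t,k)=\frac1{2i}\int_0^tq\,w_+^2\zeta\,dx,\qquad\vartheta(t,k)=kt-\frac12\int_0^tq\,w_+w_-\,dx.$$
Then $B=\exp(F+ikt-i\vartheta)$ at $x=t$. For $t\le L$, Cauchy's estimate gives $\partial_k\vartheta=t+O(\mu)$ on $\Omega$.

\begin{lemma}\label{bounds}
For $k\in\Omega$ with $y\ge0$ we have $B\neq0$ and $|\zeta|\le C$ for all $x$. If $y>0$, then $\zeta(x,k)\to0$ as $x\to\infty$, and
\begin{gather}
\int_0^L|q\zeta|\,dx\le\frac{C\sigma}y,\qquad\int_0^L|q\,\partial_k\zeta|\,dx\le\frac{C\sigma}{y^2},\qquad\int_0^Lx|q\zeta|\,dx\le\frac{CL}{y^2},\label{zb}\\
|F(t,k)|\le C\min(\mu,\sigma/y),\qquad|\partial_kF(t,k)|\le C\sigma/y^2\qquad(t\le L).\label{Fb}
\end{gather}
\end{lemma}

\begin{proof}
Since $\Im(u'\bar u)=-\Im\xi\int_0^x|u|^2$, the function $m=u'/u$ is infinite or has $\Im m\le0$. Hence $m$ stays away from $m_+$. This shows that $B\ne0$ and that
\begin{equation}\label{mob}
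\frac{w_+}{w_-}\zeta=\frac{m-m_-}{m-m_+}
\end{equation}
is bounded. By (\ref{riccati}),
\begin{equation}\label{duhamel}
\zeta(x)=e^{2ikx}+\frac i2\int_0^xe^{2ik(x-s)}q\,(w_+\zeta-w_-)^2ds,
\end{equation}
so that
$$|\zeta(x)|\le e^{-2yx}+C\int_0^xe^{-2y(x-s)}|q(s)|\,ds.$$
The right side tends to $0$. Young's inequality gives the first bound in (\ref{zb}), and Cauchy's estimate gives the second. For the third, use $x\le\sqrt{xs}+(x-s)$ for $s\le x$. Young's inequality then bounds the integral by $C(Lc(L)/y+\sigma/y^2)$. Finally, (\ref{Fb}) follows from $|\zeta|\le C$, (\ref{zb}) and Cauchy's estimate.
\end{proof}

We will repeatedly move integrals off the real axis. If $\chi\in C_c^\infty(\Omega\cap\R)$, and $h$ is analytic on $\Omega_+$ with $y^3h$ bounded, then
\begin{equation}\label{contour}
\Big|\lim_{y\downarrow0}\int\chi(k)h(k+iy)\,dk\Big|\le C_\chi\iint_{\Omega_+}y^3|h|.
\end{equation}
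This is Stokes' theorem, applied with a compactly supported extension of $\chi$ whose $\bar\partial$ derivative is $O(y^3)$.

\section{Calculation of the Dirichlet Integral}\label{dirichlet}

Let $\chi\in C_c^\infty(\Omega\cap\R)$ be nonnegative. Let $\tilde\chi(k)=\chi(\Re k)\eta(y)$ be supported in $\Omega$, where $\eta\ge0$ is smooth and equals $1$ near $0$. Write $F=R+iY$ and
$$D(t)=\int_\R\chi\,R\,\partial_kY\,dk,\qquad0\le t\le L.$$

\begin{proposition}\label{GI}
We have
\begin{equation}\label{Dformula}
D(L)=\frac14\int\chi|Q_L|^2dk+o(L),\qquad\int\chi|Q_L|^2dk\le C_{\chi}\,Lc(L),
\end{equation}
where $C_\chi$ does not depend on $q$. Uniformly in $t\le L$,
\begin{gather}
\iint_{\Omega_+}\tilde\chi\,|\partial_kF|^2=D(t)+o(L),\label{green}\\
\|F(t,\cdot)\|_{L^2(J')}=O(L^{1/2-})\quad\text{for every compact }J'\subset\Omega\cap\R.\label{L2}
\end{gather}
\end{proposition}

\begin{proof}
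Apply Stokes' theorem to $\tilde\chi R\,dY$ and use the Cauchy--Riemann equations. Since $\partial_y\tilde\chi=0$ on $\R$, this gives
$$D(t)=\iint_{\Omega_+}\tilde\chi|\partial_kF|^2-\frac12\iint_{\Omega_+}R^2\Delta\tilde\chi.$$
By (\ref{Fb}) the last term is $O(\sigma\mu)=o(L)$. This proves (\ref{green}).

Next we differentiate in $t$ and integrate by parts in $k$:
\begin{equation}\label{Ddot}
\partial_tD=-\Im\int\chi\,\overline{\partial_kF}\;\partial_tF\,dk-\int(\partial_k\chi)\,R\,\partial_tY\,dk,\qquad\partial_tF=\frac q{2i}w_+^2\zeta.
\end{equation}
For real $k$ we have $\zeta=\exp(2i\vartheta+\bar F-F)$, and therefore
$$\overline{\partial_kF}\;\zeta=\partial_k\zeta+\zeta\,\partial_kF-2i\zeta\,\partial_k\vartheta.$$
The right side is analytic in $\Omega_+$, so (\ref{contour}) applies to it. By Lemma \ref{bounds}, its first two terms contribute $O(\sigma^2)$ to $D(t)$, and replacing $\partial_k\vartheta(x,k)$ by $x$ costs $O(\sigma\mu)$. Since $|\partial_tY|\le C|q|$, we arrive at
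\begin{equation}\label{Dmain}
D(t)=\Im\int\chi\int_0^tx\,q\,w_+^2\zeta\,dx\,dk+o(L)+O\Big(\mu\sup_{s\le L}\|F(s,\cdot)\|_{L^1(\operatorname{supp}\chi)}\Big).
\end{equation}

The first term is $O(L)$ by (\ref{zb}) and (\ref{contour}), and the last is $O(\mu^2)$. So, for every $\chi$, the integral in (\ref{green}) is $O(L\log L)$. Writing $F(k)=F(k+i\delta)-i\int_0^\delta\partial_kF(k+iy)\,dy$, we get
$$\|F(t,\cdot)\|_{L^2(J')}\le C\sigma/\delta+C(\delta L\log L)^{1/2}.$$
Taking $\delta$ to be a small negative power of $L$ proves (\ref{L2}). The last term in (\ref{Dmain}) is therefore $o(L)$.

It remains to evaluate the first term at $t=L$. Write $\zeta=\zeta_1+\zeta_2$ with
$$\zeta_1(x)=\frac i2\int_0^xe^{2ik(x-s)}q\,w_-^2\,ds.$$
By (\ref{duhamel}),
$$|\zeta_2(x)|\le e^{-2yx}+C\int_0^xe^{-2y(x-s)}|q(s)\zeta(s)|\,ds.$$
As in Lemma \ref{bounds}, $\int_0^Lx|q\zeta_2|\,dx\le CL/y^2$. For each fixed $k\in\Omega_+$ this integral is $o(L)$, because $\zeta(s)\to0$. By (\ref{contour}) and dominated convergence, $\zeta_2$ contributes $o(L)$.

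The contribution of $\zeta_1$ is
$$\frac12\Re\iint_{0<s<x<L}x\,q(x)q(s)K(x,s)\,ds\,dx,\qquad K(x,s)=\int\chi\,f(x,k)^2\,\overline{f(s,k)^2}\,dk.$$
The kernel $K$ is Hermitian, and integration by parts gives $|K(x,s)|\le C(1+|x-s|)^{-3}$. Replacing the factor $x$ by $\sqrt{xs}$ thus changes the integral by $O(\sigma)$. The result is $\frac14\int\chi|Q_L|^2dk$. The bound on $K$ and Young's inequality also give the second part of (\ref{Dformula}).
\end{proof}

\section{The Sum Rule}\label{sum}

In this section all functions are evaluated at $x=L$. Let
$$X=\frac\vartheta\pi,\qquad\Theta=\frac{w_+}{w_-}\zeta,\qquad F_*=F+\frac12\log\frac{w_-}{w_+},$$
with a uniformly bounded branch of the logarithm. The function $F_*$ also obeys (\ref{Fb}) and (\ref{L2}). On the real axis,
$$\Re F_*=R,\qquad\Theta=e^{2i\theta},\qquad\theta:=\pi X-\Im F_*.$$
For a suitable branch of the square root, the function $U=u/\sqrt{w_+w_-}$, which is analytic on $\Omega$, satisfies
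\begin{equation}\label{U}
U=e^{F_*-i\pi X}\,\frac{\Theta-1}{2i}\quad\text{on }\Omega_+,\qquad U=e^R\sin\theta\quad\text{on }\Omega\cap\R.
\end{equation}
Its zeros are the $k_n$. At such a zero $|u'|=|A|/|f|$, and the identity $u'\partial_\xi u-u\,\partial_\xi u'=\int_0^Lu^2$ gives
\begin{equation}\label{tau}
\partial_k\theta(k_n)=L/\tau_n>0.
\end{equation}
So $\theta$ crosses each multiple of $\pi$ at most once, and upward. Only differences of indices matter in (\ref{rule}), so we renumber the eigenvalues to have $\theta(k_n)=\pi n$.

Since $\partial_kX=\frac L\pi(1+o(1))$ on $\Omega$, we may use $z=X(k)$ as a coordinate. We write $x$ for its real values in the rest of this section. Note that $x_n=X(k_n)$. The displacements $d_n=x_n-n=\frac1\pi\Im F_*(k_n)$ satisfy
\begin{equation}\label{d}
|d_n|\le C\mu,\qquad\sum_{k_n\in J}|d_n|=O(L^{3/2-}),\qquad\sum_{k_n\in J}d_n^2=o(L^2).
\end{equation}
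Indeed, if $x$ lies between $n$ and $x_n$, then $n$ lies between $x$ and $\theta/\pi$. Hence $\sum|d_n|\le\int(1+|\theta/\pi-x|)\,dx$, taken over the image of a slightly larger interval than $J$, and (\ref{L2}) applies. The third bound follows from the first two.

\begin{lemma}\label{theta}
The principal branch $G=\log(1-\Theta)$ is analytic on $\Omega_+$, and $|G|\le C(1+|\log y|)$. For real $\chi\in C_c^\infty(\Omega\cap\R)$,
\begin{equation}\label{clark}
\int\chi\,\Re G\;dX=o(L),\qquad\frac\pi L\sum_n\chi(k_n)\tau_n\to\int\chi\,dk.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{mob}), $1-\Theta=(m_+-m_-)/(m_+-m)$. This is a quotient of two numbers in the upper half-plane, so $|\arg(1-\Theta)|<\pi$. By Lemma \ref{bounds}, $\Theta$ is bounded and tends to $0$ at each point of $\Omega_+$. In particular $m$ stays bounded at one fixed point. Since $-m$ maps $\Omega_+$ to the upper half-plane, the Schwarz--Pick lemma gives $|m|\le C/y$. Thus $|1-\Theta|\ge y/C$, which proves the bound on $G$.

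The first part of (\ref{clark}) follows from (\ref{contour}) for $G\,\partial_kX$ and dominated convergence. For the second, note that $i(1+\Theta)/(1-\Theta)$ is $O(1/y)$ and tends to $i$ pointwise. On the real axis it equals $-\cot\theta$. By (\ref{tau}), the boundary value of its imaginary part is $\frac\pi L\sum\tau_n\delta_{k_n}$, and we apply (\ref{contour}) again.
\end{proof}

Now let $\chi$ be as in Theorem \ref{sumrule} and put $\chi_L=\chi\circ X^{-1}$. The first and second derivatives of $\chi_L$ are $O(L^{-1})$ and $O(L^{-2})$. Let $\N=\{m:k_m\in J\}$, and let $e_n$ denote the inner sum in (\ref{rule}).

\begin{lemma}\label{product}
With $U$ regarded as a function of $z$,
$$\sum_n\chi_L(n)e_n=\int\chi_L\log|2U|\,dx-\sum_n\chi_L(n)\log\Big|\frac{\partial_zU(x_n)}\pi\Big|+o(L).$$
\end{lemma}

\begin{proof}
All sums over $m$ run over $\N$. Choose a symmetric rectangle $\Omega'\subset\Omega$ that contains $\operatorname{supp}\chi$ and whose real section is relatively compact in the interior of $J$. Since $d_m=o(L)$, the function
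$$h(z)=\log\Big|\frac{U(z)}{\sin\pi z}\Big|-\sum_m\log\Big|\frac{z-x_m}{z-m}\Big|$$
is harmonic on $X(\Omega')$. We estimate the mean of $|h|$ over this region. The first term is symmetric about $\R$. By (\ref{U}) it equals $\Re F_*+\Re G-\log|1-e^{2\pi iz}|$ in the upper half, so the mean of its modulus is $O(\sigma\log L)$. The mean of the modulus of the $m$th term of the sum is $O(|d_m|/L)$. By (\ref{d}) and interior estimates,
$$h=O(L^{1/2-}),\qquad\partial_xh=O(L^{-1/2-})$$
within distance $\epsilon L$ of $\operatorname{supp}\chi_L$, for some $\epsilon>0$. Using (\ref{d}) again,
\begin{equation}\label{hsum}
\sum_n\chi_L(n)h(x_n)=\int\chi_Lh\,dx+o(L).
\end{equation}

Let $s(x)=\log|\sin\pi x|-\sum_m\log|x-m|$. On the same set we have $s''(x)=-\sum_{j\in\Z\setminus\N}(x-j)^{-2}=O(1/L)$, and
$$s(n)=\log\pi-\sum_{m\ne n}\log|n-m|,\qquad s'(n)=-\sum_{m\ne n}\frac1{n-m}.$$
Since $\log|U|=h+s+\sum_m\log|x-x_m|$, Taylor's formula for $s(x_n)$ gives
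\begin{align}
\log\Big|\frac{\partial_zU(x_n)}\pi\Big|&=h(x_n)+\sum_{m\ne n}\Big(\log\frac{x_n-x_m}{n-m}-\frac{d_n}{n-m}\Big)+O\Big(\frac{d_n^2}L\Big)\notag\\
&=h(x_n)-e_n-\sum_{m\ne n}\frac{d_m}{n-m}+O\Big(\frac{d_n^2}L\Big).\label{atzero}
\end{align}
In the second line we used $\log t=t-1-\varphi(t)$.

To treat the integral, let $\Psi(a)=\int\chi_L(x)\log|x-a|\,dx$. Then
$$\Psi'(a)=-\int_0^\infty\frac{\chi_L(a+t)-\chi_L(a-t)}t\,dt,\qquad\Psi''=O(1/L).$$
For $a=m$ the integrand has total variation $O(1/L)$, so
$$\Psi'(m)=-\sum_{n\ne m}\frac{\chi_L(n)}{n-m}+O(1/L).$$
Also $\int\chi_L\log|2\sin\pi x|\,dx=O(1)$, since $\log|2\sin\pi x|$ has a bounded primitive. By (\ref{d}),
\begin{align*}
\int\chi_L\log|2U|\,dx&=\int\chi_Lh\,dx+\sum_m\big(\Psi(x_m)-\Psi(m)\big)+O(1)\\
&=\int\chi_Lh\,dx-\sum_md_m\sum_{n\ne m}\frac{\chi_L(n)}{n-m}+o(L).
\end{align*}
Subtract the sum of (\ref{atzero}) with weights $\chi_L(n)$. The double sums cancel, and (\ref{hsum}) finishes the proof.
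\end{proof}

We can now prove Theorem \ref{sumrule}.

\begin{proof}
By (\ref{U}) and (\ref{tau}), on the real axis
$$\log|2U|=R+\Re G,\qquad\log|\partial_zU(x_n)/\pi|=R(k_n)-\log\tau_n+o(1).$$
Also $|\chi_L(n)-\chi(k_n)|\le C|d_n|/L$. Therefore (\ref{clark}) gives $\sum\chi_L(n)(\tau_n-1)=o(L)$, and (\ref{d}) with $|R|\le C\mu$ gives $\sum(\chi_L(n)-\chi(k_n))R(k_n)=o(L)$. Lemma \ref{product} and the first part of (\ref{clark}) now yield
\begin{equation}\label{almost}
\sum_n\chi_L(n)\big(e_n+\varphi(\tau_n)\big)=\int\chi R\,dX-\sum_n\chi(k_n)R(k_n)+o(L).
\end{equation}

The counting function of the $k_n$ is $\lfloor\theta/\pi\rfloor=\frac1\pi(\theta-\Im G)-\frac12$. So the two main terms on the right of (\ref{almost}) equal
$$\frac1\pi\int\chi R\,\partial_k\Im F_*\,dk-\frac1\pi\int\partial_k(\chi R)\,\Im G\,dk.$$
The first integral is $D(L)+O(\mu)$. In the second, the term containing $\partial_k\chi$ is $O(\mu)$, and
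$$\partial_kR\,\Im G=\Im(G\,\partial_kF_*)-\pi\,\partial_kX\,\Re G+\partial_k\theta\,\log|1-e^{2i\theta}|.$$
We integrate these three terms against $\chi$. The first gives $O(\sigma)$ by (\ref{contour}). The second gives $o(L)$ by (\ref{clark}). The third is the derivative of a uniformly bounded function, so it gives $O(1)$.

By Proposition \ref{GI} we have proved (\ref{rule}) with the weights $\chi_L(n)$ in place of $\chi(k_n)$. Apply this to a second cutoff which equals $1$ near $\operatorname{supp}\chi$. Since all terms are nonnegative, the sum of $e_n+\varphi(\tau_n)$ over those $n$ where either weight is nonzero is $O(L)$. The two weights differ by $O(\mu/L)=o(1)$, and (\ref{rule}) follows.
\end{proof}

\section{The Reproducing Kernel and Clock Behavior}\label{kernel}

\begin{lemma}\label{compact}
If $q(x)\to0$, then every sequence $L\to\infty$ has a subsequence along which $q$ has a profile.
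\end{lemma}

\begin{proof}
The perturbation does not change the integrated density of states, which is continuous. Hence $k_n=\pi n/L+o(1)$ uniformly for $n\le CL$. For each $j$, both $\frac\pi L\sum\chi(k_n)$ and $\frac\pi L\sum\chi(k_n)g_{n+j}$ are then Riemann sums converging to $\int\chi$. So the measures $\frac\pi L\sum\delta_{(k_n,g^{(n)})}$ are tight over compact sets of $k$, and every limit has first marginal $dk$. We disintegrate the limit as $P_k\,dk$. Fatou's lemma gives $\int g_0\,dP_k\le1$ a.e., and $P_k$ is shift invariant a.e.\ because $k_{n+1}-k_n\to0$.
\end{proof}

We next prove Theorem \ref{periodic} and Theorem \ref{main}(1).

\begin{proof}
We may assume that $c(L_j)$ converges to a finite limit. In (\ref{rule}), drop $\varphi(\tau_n)$, keep only the terms with $|m-n|\le l_0$, and replace $\varphi$ by the bounded continuous function $\min(\varphi,l_0)$. We have
$$x_{n+l}-x_n=(1+o(1))(g_n+\dots+g_{n+l-1})$$
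uniformly, so (\ref{profile}) applies. Letting $j\to\infty$ and then $l_0\to\infty$, we get
\begin{equation}\label{lower}
\int\chi(k)W(P_k)\,dk\le\liminf_j\frac1{4L_j}\int\chi|Q_{L_j}|^2dk.
\end{equation}
Applying this on a slightly larger admissible interval and using (\ref{Dformula}) proves Theorem \ref{periodic}. If $p=0$, Plancherel's theorem gives $\int_0^\infty k^2|Q_L|^2dk=\frac\pi2Lc(L)$. Letting $\chi$ increase to $k^2$ in (\ref{lower}) proves (\ref{mainineq}).
\end{proof}

Finally we prove Corollary \ref{clock}.

\begin{proof}
Since $\int_L^{2L}q^2\le2c(2L)$, condition (\ref{H}) holds. By Theorem \ref{periodic}, every subsequential profile is the clock for a.e.\ $k$. Together with Lemma \ref{compact} and $dk/d\xi=\pi\rho$, this proves (1).

For (2), let $J=k(I)$. For $k\in J$ and $r>0$ put
$$\mathcal E_L(k,r)=\iint_{|z|<r,\ \Im z>0}|\partial_zF(L,k+z/L)|^2.$$
By Fubini's theorem and Proposition \ref{GI}, $\int_J\mathcal E_L(k,r)\,dk\le\frac{2r}L\,o(L)\to0$. Hence every sequence of boxes has a subsequence along which, for a.e.\ $k$, $\mathcal E_L(k,r)\to0$ for all $r$. It suffices to prove (\ref{sine}) for such a $k$ along such a subsequence.

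Let $b_L(z)=B(L,k+z/L)/B(L,k+i/L)$. For bounded $z$ with $\Im z>0$, the mean value inequality gives $|\partial_zF|=o(1)/\Im z$. Since $\partial_k\vartheta=L+O(\mu)$, it follows that
$$|\log b_L(z)|=o(1)\,(1+|\log\Im z|).$$
Thus $b_L\to1$ in the upper half-plane, and $|b_L(z)|\le C(\Im z)^{-1/2}$ on bounded parts of it. The relations $|B(\bar k)|=|A(k)|=e^{2yL}|\zeta B(k)|$ and $|\zeta|\le C$ extend this bound to the lower half-plane, with $|\Im z|$ in place of $\Im z$. The bound is integrable, so $b_L$ is locally bounded by subharmonicity. By Vitali's theorem $b_L\to1$ locally uniformly on $\mathbb C$. Therefore
$$\frac{B(L,k+z/L)}{B(L,k)}\to1,\qquad\frac{A(L,k+z/L)}{A(L,k)}\to1.$$

Let $u_1,u_2$ be the solutions at the energies $\xi^{(j)}=\xi(k+z_j/L)$. The Christoffel--Darboux formula and (\ref{uAB}) give
$$(\xi^{(1)}-\xi^{(2)})\,S_L(\xi^{(1)},\xi^{(2)})=(u_1u_2'-u_1'u_2)(L)=|B(L,k)|^2\big(\sin(z_1-z_2)+o(1)\big),$$
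locally uniformly in $(z_1,z_2)\in\mathbb C^2$. By the maximum principle we may divide by $z_1-z_2$ and keep the uniformity. Dividing by the value at $z_1=z_2=0$ and taking $z_1=\pi\rho a+o(1)$, $z_2=\pi\rho b+o(1)$, we obtain (\ref{sine}).
\end{proof}

\section{Periodic Spacing Patterns}\label{patterns}

An \textbf{$N$-pattern} is an $N$-periodic sequence of positive gaps with $g_1+\dots+g_N=N$. We identify it with the gap law that is uniform on its $N$ shifts. Its \textbf{nodes} are the points $z_j=\exp(2\pi i(g_1+\dots+g_j)/N)$. For a pattern, the linear part of $\varphi$ in (\ref{W}) averages to zero. Grouping the terms by $l$ modulo $N$, and using the product formula for the sine and $\prod_{j=1}^{N-1}2\sin(\pi j/N)=N$, we get
\begin{equation}\label{disc}
W=-\frac1N\log\Big(N^{-N}\prod_{i<j}|z_i-z_j|^2\Big).
\end{equation}
Let $M_\beta(\zeta)=(\zeta+\bar\beta)/(1+\beta\zeta)$.

\begin{lemma}\label{verblunsky}
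For every $N$-pattern there are $\beta_0,\dots,\beta_{N-1}$, with $|\beta_0|=1$ and $|\beta_j|<1$ for $j\ge1$, such that
\begin{equation}\label{Wbeta}
W=\sum_{j=1}^{N-1}\frac jN\log\frac1{1-|\beta_j|^2},
\end{equation}
and the nodes are the solutions of $\Gamma(z,\bar\beta_0)=1$, where
$$\Gamma(z,\zeta)=zM_{\beta_{N-1}}\big(\cdots zM_{\beta_2}(zM_{\beta_1}(z\zeta))\cdots\big).$$
\end{lemma}

\begin{proof}
Let $\alpha_0,\dots,\alpha_{N-1}$ be the Verblunsky coefficients of the uniform measure on the nodes, and put $\beta_j=\bar\alpha_{N-1-j}$. Then (\ref{Wbeta}) follows from (\ref{circle}) and (\ref{disc}). Let $b_j=\Phi_j/\Phi_j^*$, where $\Phi_j$ are the monic orthogonal polynomials. The Szeg\H o recursion reads $b_0=1$, $zb_j=M_{\alpha_j}(b_{j+1})$, and the nodes are the solutions of $zb_{N-1}=\bar\alpha_{N-1}$. For $|z|=1$, conjugation turns these relations into $\bar b_j=zM_{\bar\alpha_j}(\bar b_{j+1})$ and $\bar b_{N-1}=z\bar\beta_0$. So the nodes are exactly the $z$ for which this backward recursion ends at $\bar b_0=1$.
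\end{proof}

Approximation by periodic configurations is obtained by screening in \cite{SS}. For the energy (\ref{W}), convexity gives a short direct argument.

\begin{lemma}\label{approx}
Let $P$ be a gap law, $\mathcal U$ a weak neighborhood of $P$, and $\epsilon>0$. For every large $N$ there is a finite convex combination $\Pi$ of $N$-patterns with $\Pi\in\mathcal U$ and $W(\Pi)\le W(P)+\epsilon$.
\end{lemma}

\begin{proof}
It is enough to find a random $N$-pattern whose average has these properties, with $\epsilon/2$ in place of $\epsilon$. The law of large numbers then gives a finite combination.

Suppose first that $W(P)=\infty$. Fill $N-1$ places with independent blocks of length $n$ sampled from $P$, and replace each gap $g$ by $(g+\delta)/(1+2\delta)$. The new gaps are positive and have mean less than $1$. With probability tending to $1$ their sum is less than $N$, and we choose the last gap to make the total $N$. Otherwise we use the clock. The average is in $\mathcal U$ if $\delta$ is small, $n$ is large, and then $N$ is large.

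Now suppose that $W(P)<\infty$, and let $a_l=\E\varphi((g_1+\dots+g_l)/l)$. By convexity, $la_l$ is subadditive. Averaging $Na_N\le la_l+(N-l)a_{N-l}$ over $N/3\le l\le2N/3$ shows that $Na_N\le C\sum_{l\ge N/3}a_l\to0$. Fix $\eta\le1/4$ and put $\kappa=N/(g_1+\dots+g_N)$. If $|\kappa-1|\le\eta$ we use the pattern $\kappa(g_1,\dots,g_N)$, and otherwise the clock. Since $\E\varphi(1/\kappa)=a_N\to0$, the averages converge to $P$.

To estimate the energy, we use the identity $\varphi(\kappa t)=\varphi(t)+\varphi(\kappa)+(\kappa-1)(t-1)$. Also $(t-1)^2\le4\varphi(t)$ for $t\le2$, and $t-1\le4\varphi(t)$ for $t\ge2$. For $|\kappa-1|\le\eta$ these give
$$\varphi(\kappa t)\le(1+4\eta)\varphi(t)+C_\eta\varphi(1/\kappa).$$
So for a block of $l$ consecutive places in $\{1,\dots,N\}$, the expectation of $\varphi$ of the mean gap of the pattern is at most $a_l'=(1+4\eta)a_l+C_\eta a_N$.

The energy of a pattern is $2/N$ times the sum of $\varphi$(mean gap) over all windows of consecutive places that start in $\{1,\dots,N\}$. There are three kinds of windows.

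Windows contained in $\{1,\dots,N\}$ contribute at most $2\sum_{l\le N}a_l'=(1+4\eta)W(P)+o(1)$ in expectation.

Any other window of length $l<2N$ consists of a final block of some length $l_1$, at most one full period, and an initial block of some length $l_2$. By convexity its expected term is at most $(l_1a'_{l_1}+l_2a'_{l_2})/l$. The pair $(l,l_1)$ determines the window, and so does $(l,l_2)$. These windows therefore contribute at most
$$4\sum_{j\le N}a_j'\,\frac jN\log\frac{2N}j.$$
This tends to $0$ by dominated convergence and $Na_N\to0$.

Finally, consider a window of length $l=l_0+sN$, with $N\le l_0<2N$ and $s\ge1$. Its gaps sum to $l+d$, where $|d|<N$ and $d$ does not depend on $s$. We have
$$\varphi(1+d/l)\le(d/l)^2\le4(l_0/l)^2\varphi(1+d/l_0).$$
Summing over $s$, these windows contribute at most a constant times the contribution of those with $N\le l<2N$. That contribution is $o(1)$ by the previous step, since a full period contributes $0$. Choosing $\eta$ small completes the proof.
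\end{proof}

\section{Construction of the Potential}\label{construction}

In this section $p=0$. We use the following case of the Faddeev--Marchenko inverse scattering theorem (\cite[Section 3.5]{Mar}, \cite{DT}), together with the trace formulas of Zakharov and Faddeev \cite{ZF}.

\begin{theorem}\label{inverse}
Let $r\in C_c^\infty(\R\setminus\{0\})$, with $r(-k)=\overline{r(k)}$ and $|r|<1$. There is a real Schwartz potential $v$ on $\R$ without bound states such that, for $k>0$, the equation $-u''+vu=k^2u$ has a solution asymptotic to $e^{ikx}+r(k)e^{-ikx}$ at $-\infty$ and to $t(k)e^{ikx}$ at $+\infty$. Here
$$t(k)=\exp\Big(\frac1{2\pi i}\int\frac{\log(1-|r(s)|^2)}{s-k-i0}\,ds\Big),$$
and
\begin{equation}\label{trace}
\begin{aligned}
\int v^2dx&=\frac8\pi\int_0^\infty k^2\log\frac1{1-|r|^2}\,dk,\\
\int(v'^2+2v^3)\,dx&=\frac{32}\pi\int_0^\infty k^4\log\frac1{1-|r|^2}\,dk.
\end{aligned}
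\end{equation}
\end{theorem}

The potential is in the Schwartz class because both reflection coefficients are in $C_c^\infty$, so the kernels of both Marchenko equations are Schwartz functions. We call $v$ the \textbf{scatterer} of $r$, and we specify $r$ only for $k>0$. We need three of its properties.

First, $t$ is smooth and depends only on $|r|$.

Second, suppose that $|r|$ stays below a fixed number less than $1$, and that $r$ is supported in an interval of length $\delta$ inside a fixed compact set. Then (\ref{trace}) and $\|v\|_\infty^2\le\|v\|_2\|v'\|_2$ give $\|v\|_\infty^4\le C\delta^2(1+\|v\|_\infty)$. So $\|v\|_\infty\to0$ uniformly as $\delta\to0$.

Third, for a real solution let $\zeta=(u'+iku)/(u'-iku)$, as in (\ref{mob}). Free propagation over a distance $\ell$ multiplies $\zeta$ by $e^{2ik\ell}$. Extrapolate $\zeta$ freely to the center of a scatterer from each side. The value from the left is then mapped to the value from the right by
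\begin{equation}\label{action}
\zeta\mapsto(t/\bar t)\,M_r(\zeta).
\end{equation}
This follows by writing $u$ as a combination of the solution in Theorem \ref{inverse} and its conjugate. The eigenvalues of the box are the solutions of $\zeta(L,k)=1$.

\begin{proposition}\label{step}
Let a compact interval $K\subset(0,\infty)$ be divided into intervals $I_1,\dots,I_\nu$, carrying $N$-patterns $\Pi_1,\dots,\Pi_\nu$. Let $q_0\in C_c^\infty(0,\infty)$ be real and let $\epsilon>0$. Fix finitely many pairs $(\chi,\Phi)$ as in (\ref{profile}), with $\chi$ supported in $K$ and $\Phi$ depending on finitely many gaps. Then there is a constant $C$ such that, for every large $L$, there is a real $v\in C_c^\infty(\sqrt L/2,L)$ with
$$\|v\|_\infty\le\epsilon,\qquad\int|v|^{2+\epsilon}\le\epsilon,\qquad\int v^2\le C,$$
for which the potential $q_0+v$ satisfies
\begin{gather}
c(L)\le\frac8\pi\sum_iW(\Pi_i)\int_{I_i}k^2dk+\epsilon,\label{costbound}\\
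\Big|\frac\pi L\sum_n\chi(k_n)\Phi(g^{(n)})-\sum_i\int_{I_i}\chi\,dk\int\Phi\,d\Pi_i\Big|\le\epsilon\quad\text{for each pair}.\label{statbound}
\end{gather}
\end{proposition}

\begin{proof}
Let $\beta_{ij}$ and $\Gamma_i$ be given by Lemma \ref{verblunsky} for $\Pi_i$. Fix a small $\eta>0$, and put $\tilde\beta_{i0}=(1-\eta^2)\beta_{i0}$ and $\tilde\beta_{ij}=\beta_{ij}$ for $j\ge1$. We use $N$ scatterers $v_{i0},\dots,v_{i,N-1}$ for each interval. The first is an almost perfect mirror for the energies in that interval, and the others reproduce the Szeg\H o recursion.

Choose $\psi_i\in C_c^\infty(\operatorname{int}I_i)$ with $0\le\psi_i\le1$ and $\psi_i=1$ on an interval of length $(1-\eta)|I_i|$. The reflection coefficient $r_{ij}$ of $v_{ij}$ will have modulus $\psi_i|\tilde\beta_{ij}|$. By (\ref{trace}), $\sum\int v_{ij}^2\le C$, where $C$ does not change if we subdivide the $I_i$ and keep their patterns. So we may first subdivide, and then assume that $\max\|v_{ij}\|_\infty$ is as small as we wish. This will give the three bounds on $v$.

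Put $\ell_i=(L-i\sqrt L)/N$, and center $v_{ij}$ at
$$X_{ij}=i\sqrt L+j\ell_i=\frac jNL+\Big(1-\frac jN\Big)i\sqrt L.$$
For large $L$ these points are at least $\sqrt L/N$ apart, and their order does not depend on $L$. We cut off each scatterer smoothly at distance $L^{1/3}$ from its center, and let $v$ be the sum. The cutoffs change (\ref{action}) by $o(1)$, uniformly on $K$. The supports are disjoint, so (\ref{trace}) and (\ref{Wbeta}) give
$$c(L)\le\sum_{i,j}\frac jN\int v_{ij}^2+o(1)\le\frac8\pi\sum_iW(\Pi_i)\int_{I_i}k^2dk+o(1).$$
This is (\ref{costbound}). Note that the mirrors have $j=0$ and do not contribute.

It remains to choose the phases. The transmission coefficients are already determined by the moduli. Let $\Lambda_{ij}(k)$ be the product of $t/\bar t$ over all scatterers at or to the right of $X_{ij}$, and let $\Lambda_{iN}=1$. These are smooth unimodular functions independent of $L$. We set
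$$r_{ij}=\psi_i\,\tilde\beta_{ij}\,\Lambda_{ij}.$$
Let $k$ be a point where $\psi_i=1$. The scatterers of the other intervals have $r(k)=0$, so they only multiply $\zeta$ by $t/\bar t$. Let $\zeta_j$ be $\Lambda_{ij}$ times the value arriving at $X_{ij}$ from the left, and let $\zeta_N=\zeta(L,k)$. Since $M_\beta(\Lambda\zeta)=\Lambda M_{\beta\Lambda}(\zeta)$ for $|\Lambda|=1$, (\ref{action}) becomes
$$\zeta_{j+1}=zM_{\tilde\beta_{ij}}(\zeta_j)+o(1),\qquad z=e^{2ik\ell_i}.$$
Hence, uniformly in such $k$,
\begin{equation}\label{chain}
\zeta(L,k)=\Gamma_i\big(z,M_{\tilde\beta_{i0}}(\zeta_0)\big)+o(1).
\end{equation}
Here $\zeta_0=e^{2ikX_{i0}}\lambda_i(k)+o(1)$, where $\lambda_i$ is continuous, unimodular and independent of $L$. It accounts for $q_0$ and for the transmission phases.

Call $k$ \emph{good} if $\psi_i=1$ near $k$ and $|1+\beta_{i0}\zeta_0|\ge\eta$. Since $X_{i0}\to\infty$, the values of $\zeta_0$ equidistribute on the circle. So for large $L$ the good points fill all but a fraction $O(\eta)$ of $I_i$. At a good point,
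$$|M_{\tilde\beta_{i0}}(\zeta_0)-\bar\beta_{i0}|=\frac{\eta^2|\zeta_0-\bar\beta_{i0}|}{|1+(1-\eta^2)\beta_{i0}\zeta_0|}\le4\eta.$$

Replace a good $k$ by $k+\pi s/L$, with $s$ bounded. We may ignore points $k$ within $O(1/L)$ of the boundary of $\{\psi_i=1\}$. Then $\zeta_0$ changes by $o(1)$, and $z$ is multiplied by $e^{2\pi is/N}+o(1)$. For $|\zeta|=1$, the function $\Gamma_i(\cdot,\zeta)$ is a Blaschke product of degree $N$ vanishing at $0$, so its argument has derivative at least $1$ on the circle. As in (\ref{tau}), the argument of $\zeta(L,\cdot)$ crosses each multiple of $2\pi$ only once. Therefore (\ref{chain}) matches the eigenvalues near $k$, one to one, with the solutions $s$ of
$$\Gamma_i(ze^{2\pi is/N},\bar\beta_{i0})=1.$$
The error in $s$ is $O(\eta)+o(1)$, with a constant depending only on the patterns. By Lemma \ref{verblunsky}, the gaps between these solutions form the pattern $\Pi_i$.

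Divide $I_i$ into windows of length $\pi Nn_0/L$, with $n_0$ large and fixed. Those that contain a good point cover all but a fraction $O(\eta)$ of $I_i$. Each of them contains $Nn_0+O(1)$ eigenvalues, whose gaps follow $\Pi_i$ up to $O(\eta)+o(1)$. Since $\int|q_0+v|=o(L)$, the interval $I_i$ contains $L|I_i|/\pi+o(L)$ eigenvalues in all. The remaining eigenvalues thus form a fraction $O(\eta+1/n_0)+o(1)$. This proves (\ref{statbound}) if $\eta$ is small and $n_0$ is large.
\end{proof}

We can now prove Theorem \ref{main}(2).

\begin{proof}
Let $\mathcal W$ be the right side of (\ref{mainineq}). Choose a countable family of pairs $(\chi,\Phi)$ that determines the convergence (\ref{profile}), with each $\Phi$ depending on finitely many gaps. Suppose that $v_1,\dots,v_{j-1}$ and $L_1,\dots,L_{j-1}$ have been constructed.

Take a compact interval $K\subset(0,\infty)$ containing the supports of the first $j$ functions $\chi$. Divide $K$ into short intervals, and on each replace $P_k$ by its average over that interval. Approximate these finitely many gap laws using Lemma \ref{approx}, with a common $N$. Then split each interval in proportion to the weights of the convex combination. This gives intervals $I_i$ carrying patterns $\Pi_i$. If the first division is fine enough and the approximations are close enough, the right side of (\ref{profile}) changes by at most $1/j$ for the first $j$ pairs. Since $W$ is affine, we can also ensure that
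$$\frac8\pi\sum_iW(\Pi_i)\int_{I_i}k^2dk\le(1+1/j)\mathcal W+1/j.$$

Apply Proposition \ref{step} with $q_0=v_1+\dots+v_{j-1}$ and $\epsilon=2^{-j}$, and call its constant $C_j$. Choose $L_j$ so large that $\sqrt{L_j}/2>L_{j-1}+1$ and $\omega(x)\ge C_1+\dots+C_j$ for $x\ge\sqrt{L_j}/2$. Let $v_j$ be the resulting function.

The potential $q=\sum v_j$ is smooth, tends to $0$, and satisfies $\int_0^Lq^2\le\omega(L)$ for large $L$. For $r>2$ and large $j$ we have $\int|v_j|^r\le2^{-j}$. So $q\in L^r$, and (\ref{H}) holds. Later stages do not change $q$ on $[0,L_j]$. Hence $q$ has profile $(P_k)$ along $L_j$, and $\limsup c(L_j)\le\mathcal W$. Part (1) gives $c(L_j)\to\mathcal W$.
\end{proof}

\section{Examples}\label{examples}

\emph{Sparse potentials.} Let $q(x)=\sum\lambda_nv(x-a_n)$, where $v$ is bounded with compact support, $\lambda_n\to0$, and $\inf a_{n+1}/a_n>1$. Then $c(L)\to0$, so Corollary \ref{clock} applies on any periodic background. If $p=0$, $v\ge0$ is nonzero, $a_{n+1}/a_n\to\infty$ and $\sum\lambda_n^2=\infty$, the spectrum on $(0,\infty)$ is purely singular continuous \cite{KLS}. The limits in \cite{BW} are uniform in the energy, but they require the $a_n$ to grow sufficiently fast in terms of the $\lambda_n$.

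\emph{Alternating gaps.} For the pattern $(1+\delta,1-\delta)$, (\ref{disc}) gives $W=-\log\cos(\pi\delta/2)$. For $p=0$, the least cost of producing this pattern at the energies in $[E_1,E_2]\subset(0,\infty)$ is therefore
$$\frac8{3\pi}\big(E_2^{3/2}-E_1^{3/2}\big)\log\frac1{\cos(\pi\delta/2)}.$$

\emph{Poisson statistics.} For independent exponential gaps of mean $1$, the $l$th expectation in (\ref{W}) is $\log l-\psi(l)>1/(2l)$, where $\psi$ is the digamma function. So $W=\infty$. By Theorem \ref{periodic}, Poisson statistics on a set of positive measure force $c(L_j)\to\infty$. By Theorem \ref{main}, for $p=0$ arbitrarily slow growth of the cost is enough.

\emph{Random matrix statistics.} The circular $\beta$-ensemble with $N$ points is a random $N$-pattern. Its partition function is $\Gamma(1+\beta N/2)/\Gamma(1+\beta/2)^N$, where $\Gamma$ now denotes Euler's function. Differentiating in $\beta$ and using (\ref{disc}), we find that its mean energy tends to $\psi(1+\beta/2)-\log(\beta/2)$. By lower semicontinuity, its limiting gap law has finite energy. So for every $\beta>0$ this law occurs on any compact interval of positive energies, along a sequence of boxes of bounded cost.

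\end{document}
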